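\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\de}{\partial}
\title{On the relation between the Hopf identities and the decorrelation of the velocity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hopf identities for passive scalars are derived by assuming a Gaussian velocity, delta-correlated in time. For a smooth isotropic covariance and positive diffusivity we prove the converse: the identities for several scalars in one flow force any semimartingale velocity, compressible or not, to be of this kind. For a rough, strongly compressible covariance at zero diffusivity the assumption can instead be removed. We construct a stationary velocity whose time correlations do not decay and for which all the identities hold exactly.
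\end{abstract}
\centerline{PACS: 05.40, 47.27, 02.50}

\section{Introduction}

A scalar $T(x,t)$ with diffusivity $\nu$, carried by a velocity $v$ in $\R^d$ and fed by a source $f$, obeys
\begin{equation}
\de_tT+v\cdot\nabla T-\nu\Delta T=f. \label{scal}
\end{equation}
If $v$ is Gaussian and delta-correlated in time \cite{Kr}, the equal-time correlations of $T$ satisfy closed equations, the Hopf identities. Muratore-Ginanneschi \cite{MG} derived them, for any compressibility, from the diffusion of fluid particles backward in time. They have since been extended to rough compressible flows \cite{GV,LR1}, and their stationary solutions have been constructed for rough incompressible ones \cite{Ha}. All these works assume decorrelation in time. So do the theorems which reconstruct a flow from its $N$-point motions \cite{Ku,LR2}.

Here we ask whether the identities imply that assumption. We know of no earlier answer. The question is not a formal one, since a process can share all the two-time marginals of Brownian motion without being Brownian \cite{FWY}.

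We consider general semimartingale velocities (section \ref{s:lagra}) and prove two properties of the Gaussian model with smooth covariance and $\nu>0$ (section \ref{s:gauss}). They show that the sufficient condition of \cite{MG} is also necessary: if the identities hold for any number of scalars, then $v$ is Gaussian and delta-correlated (Theorem \ref{t1}, section \ref{s:hopf}).

When particles coalesce, the old trajectories feel only a part of the velocity. Memory can be stored in the remaining part. This extends the identities, exactly and at all orders, to a velocity with infinite correlation time (Theorem \ref{t2}, section \ref{s:comp}).

\section{The Lagrangian picture}
\label{s:lagra}

Let us count time backward, $u=-t$, and write $V(du,y)=-v(y,-u)\,du$. We call $V$ an \emph{It\^o velocity} if, on some filtered probability space,
\begin{equation}
V(du,y)=M(du,y)+b_u(y)\,du,\qquad d\langle M_\alpha(y),M_\beta(y')\rangle_u=a^{\alpha\beta}_u(y,y')\,du .
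\end{equation}
Here the $M(\cdot,y)$ are continuous local martingales. The fields $a,b$ are predictable and continuous in space, and their suprema over any ball are locally integrable in $u$ (compare \cite{Ku}). The class contains ordinary time-correlated fields ($a=0$), white noises with random covariance, and their sums. No Gaussianity, symmetry or independence is assumed.

The particle observed at $x$ at time $u=\sigma$ has followed the It\^o equation
\begin{equation}
dX_u=V(du,X_u)+\sqrt{2\nu}\,dw_u,\qquad u\ge\sigma,\quad X_\sigma=x, \label{sde}
\end{equation}
where $w$ is an independent Wiener process. Let $K_u(x,dy)$ be the law of $X_u$ given the velocity. For $g\in C_c^\infty$,
\begin{equation}
dK_ug(x)=\int K_u(x,dy)\Big\{\nabla g(y)\cdot V(du,y)+\big(\nu I+\tfrac12a_u(y,y)\big):\nabla^2g(y)\,du\Big\}. \label{FP}
\end{equation}
We regard these kernels as given together with $V$. We ask only that they be adapted, jointly measurable probability kernels, weakly continuous in $u$, which solve (\ref{FP}) with $K_\sigma(x,\cdot)=\delta_x$.

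Several scalars $T_1,T_2,\dots$, which we call dyes, are placed in the same flow. Dye $j$ starts at time $t-s$ from a deterministic datum $T_{0,j}$. Its source is centred Gaussian with covariance $\delta(t-t')C_j(x-y)$, independent of $V$ and of the other sources. The functions $T_{0,j},C_j$ are smooth with bounded derivatives, and otherwise arbitrary. Given $K$, the dyes at time $t=-\sigma$ are independent Gaussian fields, with means $K_{\sigma+s}T_{0,j}$ and covariances
\begin{equation}
\Gamma_j(x,x')=\int_\sigma^{\sigma+s}du\iint K_u(x,dy)K_u(x',dy')\,C_j(y-y'). \label{gamma}
\end{equation}

\section{The Gaussian model}
\label{s:gauss}

Let $D$ be an isotropic covariance,
\[
D(z)=D_L(r)\,\hat z\hat z+D_N(r)(I-\hat z\hat z),\qquad r=|z|,\qquad D(0)=D_0I,\quad D_0>0 .
\]
A \emph{Kraichnan field} $W$ is a centred Gaussian velocity with covariance $\delta(t-t')D(y-y')$. By L\'evy's theorem, an It\^o velocity with $b=0$ and $a=D$ is a Kraichnan field.

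In such a field $N$ particles form a diffusion, with semigroup $P^{(N)}_u=\E K_{\sigma+u}^{\otimes N}$ and generator
\[
L_N=\nu\sum_l\Delta_l+\frac12\sum_{l,m}D(x_l-x_m):\nabla_l\nabla_m .
\]
As in \cite{MG}, Wick's formula and the Markov property give for $F=\E\prod_{l=1}^NT_{j_l}(x_l,t)$ the Hopf identities
\begin{equation}
\de_tF=L_NF+\sum_{l<m,\ j_l=j_m}C_{j_l}(x_l-x_m)\,F^{(l,m)}, \label{hopf}
\end{equation}
where the factors $l,m$ are omitted in $F^{(l,m)}$. We read (\ref{hopf}) in Duhamel form with $P^{(N)}$, so that it determines $F$ by induction on $N$. Thus a velocity satisfies the identities if and only if its equal-time correlations are those produced by $W$.

The separation of two particles has generator $\cL=(2\nu I+D(0)-D(z)):\nabla^2$. In this section and the next we take $\sigma=0$, put $\nu_e=\nu+D_0/2$, and assume
\begin{equation}
\nu>0,\qquad D\ \text{belongs to the Schwartz class}. \tag{A}
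\end{equation}

\begin{lemma}\label{l1}
Let $0\ne\Theta\in L^2(\R^d)$ and let $q$ be continuous on $[0,s]$. If $\int_0^sq(u)e^{u\cL}\Theta\,du=0$, then $q=0$.
\end{lemma}

\begin{proof}
With $A_{L,N}=2\nu+D_0-D_{L,N}\ge2\nu$, polar coordinates give
\[
\cL=A_L\de_r^2+A_N\big((d-1)r^{-1}\de_r+r^{-2}\Delta_S\big).
\]
This is symmetric for the measure $m(r)dz$ defined by $(\log A_Lm)'=(d-1)(A_N/A_L-1)/r$. The right side is integrable on $(0,\infty)$, so $m$ is bounded above and away from zero. By uniform ellipticity, $\cL$ is self-adjoint and non-positive on $L^2(m\,dz)$, with domain $H^2$.

It has no eigenvalues. An eigenfunction with eigenvalue zero would have zero gradient. For an eigenvalue $-\mu<0$, let $h(r)$ be a spherical harmonic coefficient of the eigenfunction, multiplied by $r^{(d-1)/2}$. Then
\[
h''+\omega^2h=p_1h'+p_2h,\qquad \omega^2=\mu/(2\nu+D_0),
\]
with $p_1,p_2$ integrable on $(1,\infty)$. By Gronwall's lemma, $|h'|^2+\omega^2|h|^2$ is there either zero or bounded away from zero. It is integrable, so $h$ vanishes on $(1,\infty)$, and hence everywhere.

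The spectral measure of $\Theta$ is therefore non-zero and has no atoms. The entire function $\mu\mapsto\int_0^sq(u)e^{-\mu u}du$ vanishes almost everywhere for this measure. It has uncountably many zeros, so it is identically zero.
\end{proof}

The second property says that the kernels feel the whole velocity. Fix a sequence $\varphi_j\in C_c^\infty$ which is dense in every Sobolev space $H^n$. The measure $\int\varphi_j(x)K_u(x,\cdot)\,dx$ has a density $\psi_j(u,\cdot)$, the solution of
\begin{equation}
d\psi=\nu_e\Delta\psi\,du-\nabla\cdot(\psi\,W(du)),\qquad\psi(0)=\varphi_j. \label{spde}
\end{equation}
Under (A) this equation is strictly parabolic. Its solution is unique, continuous in every $H^n$, and has all moments \cite{Ro}.

\begin{lemma}\label{l2}
Almost surely, for almost every $u>0$ and every ball $B$, the fields $\psi_j(u,\cdot)\nabla g$, with $j\ge1$ and $g\in C^\infty_c(B)$, span a dense subspace of $L^1(B;\R^d)$.
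\end{lemma}

\begin{proof}
Fix $u>0$, $y$ and indices $j_0,\dots,j_d$. Let $\mathcal D$ be the determinant with rows $(\psi_{j_l},\nabla\psi_{j_l})(u,y)$.

First we show that $\mathbb P(\mathcal D=0)$ is $0$ or $1$, by the argument used for analytic Wiener functionals \cite{Kus}. Add to $W(dr,y')$ the Cameron--Martin shift $z\,h(r,y')dr$, where $h={\bf 1}_{[r_1,r_2]}(r)D(y'-y_0)c$ and $c\in\R^d$. The Taylor coefficients in $z$ of the shifted solution solve (\ref{spde}), for $i\ge1$, with zero datum and source $-\nabla\cdot(h\psi^{(i-1)})$. Since $\nu>0$, the energy estimate gives
\[
\E\|\psi^{(i)}(r)\|^2_{H^n}\le C\int_0^r\E\|\psi^{(i-1)}(r')\|^2_{H^n}\,dr',\qquad r\le u .
\]
Hence $\E\|\psi^{(i)}(u)\|^2_{H^n}\le C'(Cu)^i/i!$, and the shifted determinant has a version which is almost surely entire in $z$. Its zeros are countable unless it vanishes identically. So the indicator of its vanishing is the same for almost all real $z$. Shifts act continuously in probability, so the event $\{\mathcal D=0\}$ is almost surely invariant under all of them. The functions $h$ span a dense subspace of the Cameron--Martin space, and an event invariant under such a subspace has probability $0$ or $1$ \cite[\S2.5]{Bo}.

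Next, $\E\mathcal D=\Lambda(P_u^*\Phi)$, where $P=P^{(d+1)}$ and $\Phi=\varphi_{j_0}\otimes\dots\otimes\varphi_{j_d}$. Here $\Lambda$ is the antisymmetrization of $1\otimes\de_1\otimes\dots\otimes\de_d$, evaluated at $(y,\dots,y)$. It is a non-zero continuous functional on $H^n$ for large $n$.

Suppose that $\E\mathcal D=0$ for every choice of indices. By density $\Lambda P_u^*=0$, and so $\Lambda P^*_r=0$ for all $r\ge u$. The generator is uniformly elliptic with smooth bounded coefficients, so $P^*_r$ is an analytic semigroup on $H^n$. Thus $\Lambda P_r^*=0$ for all $r>0$, and $r\downarrow0$ gives $\Lambda=0$, a contradiction.

For some indices, therefore, $\mathcal D\ne0$ almost surely. By Fubini's theorem, almost surely the $d+1$ sequences $(\psi_j)_j,(\de_1\psi_j)_j,\dots,(\de_d\psi_j)_j$ are linearly independent at almost every $(u,y)$.

Finally, let $\beta\in L^\infty(B;\R^d)$ annihilate all the fields $\psi_j\nabla g$. The identity
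\[
\psi_j\nabla(\psi_ig)-\psi_i\nabla(\psi_jg)=g\,(\psi_j\nabla\psi_i-\psi_i\nabla\psi_j)
\]
shows that $(\beta\cdot\nabla\psi_j)_j$ is proportional to $(\psi_j)_j$ almost everywhere. Hence $\beta=0$, and the Hahn--Banach theorem gives the claim.
\end{proof}

\section{The converse of the Hopf identities}
\label{s:hopf}

Let now $V$ be an It\^o velocity which satisfies (\ref{hopf}), and fix $s>0$. Quantities built from $V$ carry a tilde, while those built from a Kraichnan field $W$ do not. We first recover the joint law of the kernels at different times, and then the velocity.

\paragraph{What the identities give.}
Take $k\in\Q^d$ with $k_1\ne0$, and put $e_k(x)=e^{ik\cdot x}$ and $\zeta_u(x)=K_ue_k(x)$. We regard $\zeta(x)$ as a vector in the \emph{real} Hilbert space $\cH=L^2([0,s];\mathbb C)$, with product $(f,g)=\mathrm{Re}\int f\bar g\,du$. For $C_j(z)=\cos k\cdot z$, formula (\ref{gamma}) becomes $\Gamma_j(x,x')=(\zeta(x),\zeta(x'))$. Bounded variables are determined in law by their moments, so we have two facts.
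\begin{itemize}
\item[(a)] For each fixed $u$, the fields $\tilde\zeta_u(\cdot)$ and $\zeta_u(\cdot)$ have the same finite-dimensional laws. This follows from dyes without sources.
\item[(b)] The products $(\tilde\zeta(x),\tilde\zeta(x'))$, jointly in $k,x,x'$, have the same finite-dimensional laws as $(\zeta(x),\zeta(x'))$. Indeed, for dyes with zero data, $\E\prod_jT_j(x_j)T_j(x_j')=\E\prod_j\Gamma_j(x_j,x_j')$.
\end{itemize}

Let $\mathbb X\supset\Q^d$ be a countable subgroup of $\R^d$. By (b) and a regular conditional distribution, we can realize $V$ and $W$ on one probability space so that these products coincide for all $k$ and all $x,x'\in\mathbb X$. For each $k$ there is then a random real-linear operator $J$ on $\cH$ with
\begin{equation}
\tilde\zeta(x)=J\zeta(x),\qquad x\in\mathbb X. \label{J}
\end{equation}
It is isometric on the closed span $\mathcal S$ of these $\zeta(x)$, and zero on $\mathcal S^\perp$. A priori $J$ may mix different times. We show that it is the identity.

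\paragraph{The kernels.}
Put $\kappa_r(u)=e^{-\nu_e|k|^2(u-r)}{\bf 1}_{u\ge r}$. Equation (\ref{FP}) for $W$ gives
\[
\zeta(x)=e_k(x)\kappa_0+\int_0^s\kappa_r\,dm_r(x),\qquad dm_r(x)=\int K_r(x,dy)\,e_k(y)\,ik\cdot W(dr,y).
\]
The martingales $m$ satisfy
\[
\mathrm{Re}\,\E\,[dm_r(x+z)\,d\bar m_r(x)]=e^{r\cL}\Theta(z)\,dr,\qquad\Theta(z)=\cos(k\cdot z)\;k\cdot D(z)k ,
\]
and $\Theta(0)>0$.

Let $\Av$ denote the limit of Ces\`aro means over $x=(n,0,\dots,0)$, $n=1,2,\dots$ The field $e_{-k}\zeta$ is stationary, and it is mixing because $D$ decays. The phase $k_1n$ is an irrational rotation, so its product with this field is ergodic. Consequently $\Av$ is almost surely an expectation in which $k\cdot x$ is replaced by an independent uniform phase $\theta$. The initial phase is immaterial, since it only rotates $\cH$. We use Birkhoff's theorem for variables in a separable Banach space \cite[\S4.2]{Kre}, here $\cH$ and its trace class. It gives
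\begin{equation}
\Av[\cos(k\cdot x)\zeta(x)]=\tfrac12\kappa_0,\qquad\Av[\sin(k\cdot x)\zeta(x)]=\tfrac i2\kappa_0. \label{av1}
\end{equation}
It also gives, simultaneously for all $z\in\mathbb X$ and all bounded symmetric bilinear forms $\beta$ on $\cH$,
\begin{equation}
\Av\,\beta(\zeta(x),\zeta(x+z))=\hat\beta(\kappa_0)\cos k\cdot z+\int_0^s\hat\beta(\kappa_r)\,e^{r\cL}\Theta(z)\,dr, \label{av2}
\end{equation}
where $\hat\beta(\kappa)=\frac12[\beta(\kappa,\kappa)+\beta(i\kappa,i\kappa)]$. To obtain (\ref{av2}), use It\^o's isometry and the following fact: for $\alpha,\alpha'\in\mathbb C$, the mean over $\theta$ of $\beta(e^{i\theta}\alpha\kappa,e^{i\theta}\alpha'\kappa)$ is $\hat\beta(\kappa)\,\mathrm{Re}(\alpha\bar\alpha')$.

For a polynomial $\chi$ with rational coefficients, let $\beta_\chi(f,g)=\mathrm{Re}\int\chi f\bar g\,du$. The averages (\ref{av1}), and (\ref{av2}) with $\beta=\beta_\chi$, involve only one time $u$ at a time. By (a) and bounded convergence, they converge in probability to the same deterministic values when $\zeta$ is replaced by $\tilde\zeta$. We compare this with (\ref{J}). From (\ref{av1}),
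\begin{equation}
\kappa_0,\ i\kappa_0\in\mathcal S,\qquad J\kappa_0=\kappa_0,\qquad J(i\kappa_0)=i\kappa_0. \label{fix}
\end{equation}
From (\ref{av2}) with $\beta=\beta_\chi(J\cdot,J\cdot)$, and from (\ref{fix}),
\[
\int_0^s\big[\hat\beta(\kappa_r)-\hat\beta_\chi(\kappa_r)\big]\,e^{r\cL}\Theta(z)\,dr=0 .
\]
This holds on $\mathbb X$, and hence for all $z$. By Lemma \ref{l1} the bracket vanishes for every $r$. Since $\chi$ is arbitrary,
\begin{equation}
\tfrac12\big(|J\kappa_r|^2+|J(i\kappa_r)|^2\big)=\kappa_r^2\qquad\text{almost everywhere on }[0,s]. \label{mod}
\end{equation}

On the other hand, (\ref{fix}) gives $(J\kappa_r,\kappa_0)=(J(i\kappa_r),i\kappa_0)=(\kappa_r,\kappa_0)$, so that
\[
\int_0^s\kappa_0\,\tfrac12\big(\mathrm{Re}\,J\kappa_r+\mathrm{Im}\,J(i\kappa_r)\big)du=\int_0^s\kappa_0\,\kappa_r\,du .
\]
By (\ref{mod}) and the Cauchy--Schwarz inequality, the left integrand is at most the right one. Since $\kappa_0>0$, equality forces $J\kappa_r=\kappa_r$ and $J(i\kappa_r)=i\kappa_r$. These vectors span $\cH$, so $J=I$.

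The admitted $k$ are dense, and the kernels are weakly continuous in $u$. Hence $\tilde K_u(x,\cdot)=K_u(x,\cdot)$ for all $u\le s$ and $x\in\mathbb X$. As $\mathbb X$ can contain any finite set, $\tilde K$ and $K$ have the same finite-dimensional laws, jointly in $u$ and $x$.

\paragraph{The velocity.}
We return to the probability space of $V$ and write $\langle\cdot,\cdot\rangle$ for the pairing in space. Integrating moments against the $\varphi_j$, we find that the processes $(\tilde\psi_j)_j$ have the same law as $(\psi_j)_j$. So Lemma \ref{l2} holds for them. Moreover
\[
N^{j,g}_u=\langle\tilde\psi_j(u),g\rangle-\langle\varphi_j,g\rangle-\nu_e\int_0^u\langle\tilde\psi_j(r),\Delta g\rangle\,dr
\]
are martingales in the completed filtration $\mathcal G$ generated by the $\tilde\psi_j$, with the brackets prescribed by (\ref{spde}).

Brackets do not depend on the filtration, and they can also be computed from (\ref{FP}). For almost every $u$ we obtain
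\[
\iint\tilde\psi_i(u,y)\nabla g(y)\cdot\big[a_u(y,y')-D(y-y')\big]\nabla g'(y')\,\tilde\psi_j(u,y')\,dy\,dy'=0
\]
for all $i,j,g,g'$. Lemma \ref{l2} yields $a_u=D$. Equation (\ref{FP}) now reads
\[
N^{j,g}_u=\int_0^u\langle\tilde\psi_j(r)\nabla g,V(dr)\rangle .
\]

Fix $\eta\in C_c^\infty(B;\R^d)$ and $\varepsilon>0$. Enumerate as $\mu^n_r$ the finite rational combinations of the fields $\tilde\psi_j(r)\nabla g$, with $g$ in a countable dense subset of $C_c^\infty(B)$. Let $N^n$ be the corresponding combinations of the $N^{j,g}$. Let $n(r)$ be the first index with $\|\mu^n_r-\eta\|_{L^1}\le\varepsilon$. It is $\mathcal G$-predictable, and by Lemma \ref{l2} it is finite for almost every $r$. Therefore
\[
I^\varepsilon_u=\int_0^u\langle\mu_r^{n(r)},V(dr)\rangle=\sum_n\int_0^u{\bf 1}_{n(r)=n}\,dN^n_r
\]
is a $\mathcal G$-martingale, with bracket at most $C(\|\eta\|_{L^1}+\varepsilon)^2u$.

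In the original filtration, the difference $I_u^\varepsilon-\int_0^u\langle\eta,V(dr)\rangle$ has a martingale part with bracket at most $C\varepsilon^2s$. Its drift is at most $\varepsilon\int_0^s\sup_B|b_r|\,dr$. So the difference tends to zero in probability, while the $I_u^\varepsilon$ stay bounded in $L^2$. It follows that every $\int_0^u\langle\eta,V(dr)\rangle$ is a continuous $\mathcal G$-martingale. The brackets of these martingales are those of $W$, and L\'evy's theorem gives the result.

\begin{theorem}\label{t1}
Assume {\rm(A)}. If an It\^o velocity satisfies the Hopf identities (\ref{hopf}) for all dyes and all $N$, then it is centred Gaussian with covariance $\delta(t-t')D(y-y')$. The correlations at a single time $t$, for dyes started in $[t-s,t]$, already give this conclusion on $[t-s,t]$.
\end{theorem}

The decay of $D$ cannot simply be dropped. If $V$ is uniform in space and $D$ is constant, (\ref{gamma}) does not depend on $V$. The identities then prescribe only the law of each single increment of $V$, and the non-Brownian processes of \cite{FWY} satisfy them.

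\section{The strongly compressible model}
\label{s:comp}

Let us now take $\nu=0$, $d=2$ or $3$, and the standard rough spectrum
\begin{equation}
\hat D(k)=(1+|k|^2)^{-(d+\xi)/2}\Big[\wp\,\hat k\hat k+\frac{1-\wp}{d-1}(I-\hat k\hat k)\Big],\qquad 0<\xi<2,\quad\frac d{\xi^2}<\wp\le1. \label{spec}
\end{equation}
This lies in the coalescing phase of \cite{GV,LR1}. As $r\to0$, for some $c>0$,
\[
D_0-D_L\sim c\,(1+\wp\xi)\,r^\xi,\qquad D_0-D_N\sim c\,\Big(1+\frac{(1-\wp)\xi}{d-1}\Big)r^\xi
\]
(see \cite{GV,LR1}). With $\gamma=2-\xi$ we get $\cL|z|^\gamma\to c\gamma(d-\wp\xi^2)<0$ as $z\to0$. Thus, for some $c_0,r_0>0$,
\begin{equation}
|D(0)-D(z)|\le C|z|^\xi,\qquad \cL|z|^\gamma\le-c_0\quad\text{for }0<|z|\le r_0. \label{lyap}
\end{equation}

We need some auxiliary facts about coalescence. The proof of (i) is of Yamada--Watanabe type, and that of (iii) is the pairing argument for coalescing particles \cite{EMS}.

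\begin{lemma}\label{l3}
{\rm(i)} Let $V$ be an It\^o velocity with $a=D$. Suppose that, for some $\beta\in(\xi-1,\xi/2)$, all powers of the $C^\beta$ norm of $b_u$ on any ball are locally integrable in $u$. Then (\ref{sde}) has at most one solution.

{\rm(ii)} For a Kraichnan field and $\sigma=0$ there are strong solutions $X_u(x)$. They stay together after meeting, and $\mathbb P(X_u(x)\ne X_u(x'))\le C|x-x'|^\gamma(1+1/u)$.

{\rm(iii)} For each $u>0$, the set $S_u=\{X_u(x):x\in\Q^d\}$ is almost surely locally finite. For each $x\in\R^d$ it almost surely contains $X_u(x)$.
\end{lemma}

\begin{proof}
(i) Let $z_u$ be the difference of two solutions. Stop it at the time $\tau$ when $|z_u|=r_0$, and when either solution leaves a large ball. Apply It\^o's formula to $(|z|^2+\epsilon^2)^{\gamma/2}$. By (\ref{lyap}) the second-order term is bounded uniformly in $\epsilon$. It vanishes at $z=0$, and elsewhere its limit as $\epsilon\to0$ is at most $-c_0$.

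Let $\Lambda_u$ be the H\"older norm of $b_u$ on the ball, and $\delta=\beta+\gamma-1\in(0,\gamma)$. By Young's inequality, the drift contributes at most
\[
C\Lambda_u|z|^\delta\le c_0{\bf 1}_{z\ne0}+C'\Lambda_u^{\gamma/\delta}|z|^\gamma .
\]
By dominated convergence, $|z_u|^\gamma\exp(-C'\int^u\Lambda_r^{\gamma/\delta}dr)$ is a non-negative local supermartingale. If it starts at zero, it stays there.

(ii) Weak solutions exist because $D$ is bounded and continuous. By (i) and the Yamada--Watanabe theorem they are strong (see also \cite{LR1}), and they stay together after meeting. For $b=0$ the same limit $\epsilon\to0$ gives
\[
\E|z_{u\wedge\tau}|^\gamma+c_0\,\E\int_0^{u\wedge\tau}{\bf 1}_{z_r\ne0}\,dr\le|x-x'|^\gamma .
\]
The probability in (ii) is therefore at most $|x-x'|^\gamma(r_0^{-\gamma}+1/(c_0u))$.

(iii) The last assertion follows from (ii) by letting a rational $x'$ tend to $x$. For the first, start particles from the lattice $\mathbb Z^d/j!$. Let $n(u)$ be the mean number of distinct particles in $[0,1)^d$. By mass transport, a $\mathbb Z^d$-equivariant map of one point process onto another cannot increase this density. In particular $n$ is non-increasing.

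For a large integer $q$, pair off the particles inside each cube of the grid of side $1/q$. The density of pairs is at least $(n(u)-q^d)/2$. By (ii), each pair merges within a time $C_1q^{-\gamma}$ with conditional probability at least $1/2$. Deleting one member of each merging pair, we get
\[
n(u+C_1q^{-\gamma})-q^d\le\tfrac34\,(n(u)-q^d).
\]
A fixed number of such steps takes $n\le2(2q)^d$ to $n\le2q^d$. Summing their durations over dyadic $q$ gives $n(u)\le2q^d$ for $u\ge C_2q^{-\gamma}$, uniformly in $j$. Let $j\to\infty$.
\end{proof}

\paragraph{The construction.}
Let $H$ be the reproducing kernel space of $D$, and $D_{y,c}=D(\cdot-y)c$. A Kraichnan field is a cylindrical Wiener process on $H$, with $c\cdot W(du,y)=\langle D_{y,c},W(du)\rangle_H$.

Take two Kraichnan fields $B,Y$ and a time-independent centred Gaussian field $U$ with covariance $D$, all three independent. The filtration is generated by $U$ and the past increments of $B$ and $Y$. Fix $0<\rho<1$. On each block $n\le u<n+1$, $n\in\mathbb Z$, put
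\[
G_u=U-\rho\int_n^u\frac{Y(dr)}{1-\rho^2(r-n)},\qquad Z(du)=Y(du)+\rho\,G_u\,du .
\]
On a single block $Z$ is a Kraichnan field. To see this, take $n=0$, $Z_0=0$ and one coordinate in $H$. Then $G$ is a martingale with $\E G_u^2=1/(1-\rho^2u)$, and It\^o's formula gives $\E Z_uG_u=0$. Hence the Gaussian process $Z$ has uncorrelated increments and variance $u$.

Let $S_u$ now be the set of Lemma \ref{l3} for the trajectories of $B$ started at the beginning of the current block. Let $\Pi_u$ be the orthogonal projection of $H$ onto the closed span of the $D_{y,c}$ with $y\in S_u$. Then $I-\Pi_u$ projects onto the fields which vanish on $S_u$. Define
\begin{equation}
V(du)=\Pi_uB(du)+(I-\Pi_u)Z(du). \label{fake}
\end{equation}
The splitting of the noise along a single trajectory is used in \cite[\S3]{LR1}. Here it is applied to all trajectories at once.

The martingale part of (\ref{fake}) is $\int\Pi\,dB+\int(I-\Pi)\,dY$, so $a=D$. The drift is
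\[
c\cdot b_u(y)=\rho\,\langle(I-\Pi_u)D_{y,c},G_u\rangle_H .
\]
Given $B$, it is Gaussian and vanishes on $S_u$. Its variance is bounded, and its increments have variance at most $C|y-y'|^\xi$, uniformly in $u$ and $B$. By Kolmogorov's criterion, $V$ is an It\^o velocity to which Lemma \ref{l3}(i) applies. By Lemma \ref{l3}(ii), $S_u$ is almost surely unchanged if $\Q^d$ is replaced by another countable dense set. So $V$ is homogeneous and isotropic.

\paragraph{The trajectories.}
On one block, consider the smaller filtration generated by the increments of $B$ and $Z$ in that block. In it $B$ and $Z$ are independent Kraichnan fields. By L\'evy's theorem $V$ is then a Kraichnan field on the block.

Start particles at a time $\sigma\in[n,n+1)$. Up to time $n+1$, let them follow the strong solutions for this Kraichnan field. These solve (\ref{sde}) in the full filtration too, because in both filtrations the It\^o integral is the limit in probability of the same Riemann sums.

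On each later block, let them follow $B$. The position of a particle at the start of a block is independent of the increments of $B$ in it. Lemma \ref{l3}(iii) therefore gives $X_u\in S_u$ for almost every $u$. Consequently $(I-\Pi_u)D_{X_u,c}=0$ and $b_u(X_u)=0$, so that
\[
V(du,X_u)=B(du,X_u).
\]
We have thus constructed the solutions of (\ref{sde}) for $V$, which are unique by Lemma \ref{l3}(i).

They are the trajectories of the field equal to $V$ on $[\sigma,n+1]$ and to $B$ afterwards. These two pieces are independent Kraichnan fields, so together they form a Kraichnan field on $[\sigma,\infty)$. The kernels $K_u(x,\cdot)=\delta_{X_u(x)}$ therefore have the same joint law as in the Gaussian model, and (\ref{hopf}) holds.

\paragraph{The time correlation.}
Shift the grid of blocks by an independent variable $\theta$, uniform on $[0,1)$ and included in the filtration from the start. This makes $V$ stationary, and the preceding argument applies for each value of $\theta$.

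Given $U$ and $\theta$, different blocks are independent. The conditional mean of $c\cdot V([\tau,\tau+1],y)$ is $\rho\,\langle QD_{y,c},U\rangle_H$, where, for the unshifted grid,
\[
Q=\int_0^1\E(I-\Pi_u)\,du\ \ge0 .
\]
This operator is not zero. By Lemma \ref{l3}(iii), some fixed ball misses $S_u$ with positive probability, for a set of $u$ of positive measure. By (\ref{spec}), $H$ contains the gradient of any smooth function supported in that ball, and on that event $I-\Pi_u$ fixes this gradient.

Since $Q$ commutes with translations and the $D_{y,c}$ span $H$, at every $y$ some $QD_{y,c}$ is non-zero. For $\tau\ge2$ the intervals $[0,1]$ and $[\tau,\tau+1]$ meet no common block. Summing over an orthonormal basis $c$ of $\R^d$, we find
\begin{equation}
\E\big[V([0,1],y)\cdot V([\tau,\tau+1],y)\big]=\rho^2\sum_c\|QD_{y,c}\|_H^2>0. \label{mem}
\end{equation}
For a delta-correlated field the left side is zero. We have proved the following.

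\begin{theorem}\label{t2}
Let $\nu=0$ and let $D$ be given by (\ref{spec}). There is a centred, stationary, homogeneous and isotropic It\^o velocity whose backward trajectories from any fixed time have the joint law of the Gaussian model. It satisfies the Hopf identities (\ref{hopf}) for all dyes and all $N$. Its time correlation (\ref{mem}) is equal to one and the same positive constant at all lags $\tau\ge2$.
\end{theorem}

The memory need not be permanent. One may replace $U$ on block $n$ by $U_n$, where $(U_n)$ is a stationary Gaussian sequence of fields with covariance $c_{n-m}D$ and $c_0=1$. The same proof gives the identities. The correlation between distinct blocks $n$ and $m$ is then $c_{n-m}$ times the right side of (\ref{mem}).

\section{Conclusion}

For a smooth isotropic covariance and $\nu>0$, the Hopf identities characterize the Gaussian delta-correlated velocity among all It\^o velocities, whatever the compressibility. In the rough coalescing phase they hold for a strictly larger class, which includes stationary flows with infinite correlation time.

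The converse uses the time-dependent identities for several dyes. We have not decided whether one dye, or the stationary identities alone, would suffice. It also remains open for rough covariances when $\nu>0$ or when particles do not coalesce.

\begin{thebibliography}{99}
\bibitem{Kr} R.H. Kraichnan, Phys. Fluids {\bf 11} (1968), 945--953.
\bibitem{MG} P. Muratore-Ginanneschi, {\it Remark on the relation between passive scalars and diffusion backward in time}, chao-dyn/9704017.
\bibitem{GV} K. Gaw\c{e}dzki and M. Vergassola, Physica D {\bf 138} (2000), 63--90.
\bibitem{LR1} Y. Le Jan and O. Raimond, Ann. Probab. {\bf 30} (2002), 826--873.
\bibitem{Ha} V. Hakulinen, Commun. Math. Phys. {\bf 235} (2003), 1--45.
\bibitem{Ku} H. Kunita (1990) {\it Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press.
\bibitem{LR2} Y. Le Jan and O. Raimond, Ann. Probab. {\bf 32} (2004), 1247--1315.
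\bibitem{FWY} H. F\"ollmer, C.-T. Wu and M. Yor, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 36} (2000), 447--487.
\bibitem{Ro} B.L. Rozovskii (1990) {\it Stochastic Evolution Systems}, Kluwer.
\bibitem{Kus} S. Kusuoka, in {\it Functional Analysis in Markov Processes}, Lecture Notes in Math. {\bf 923} (1982), 1--46.
\bibitem{Bo} V.I. Bogachev (1998) {\it Gaussian Measures}, American Mathematical Society.
\bibitem{Kre} U. Krengel (1985) {\it Ergodic Theorems}, de Gruyter.
\bibitem{EMS} S.N. Evans, B. Morris and A. Sen, Probab. Theory Relat. Fields {\bf 156} (2013), 307--342.
\end{thebibliography}
\end{document}
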